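\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Landau damping on the torus\\ for the Vlasov-Poisson system with massless electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gagnebin and Iacobelli on nonlinear Landau damping on $\bt^d$, for analytic or Gevrey ($\gamma>1/3$) perturbations of a Penrose stable equilibrium and an analytic nonlinear coupling. The potential is obtained for all times at once as the fixed point of a contraction, and the plasma echoes are controlled by one pointwise inequality. No bootstrap, local existence theory or nonlinear elliptic theory is needed. The proof holds in every dimension and includes the classical Vlasov-Poisson system.
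\end{abstract}

\section{Introduction}

We consider a perturbation $f(t,x,v)$ of a homogeneous plasma $\mu(v)$, with $(x,v)\in\bt^d\times\br^d$, evolving according to
\begin{equation}\label{VP}
\left\{
\begin{array}{l}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v(\mu+f)=0,\\[2pt]
E=-\nabla U,\qquad -\Delta U+\beta U+h(U)=\rho:=\int_{\br^d}f\,dv,\\[2pt]
f(0)=f^0,\qquad \int_{\bt^d\times\br^d}f^0\,dx\,dv=0.
\end{array}
\right.
\end{equation}
Here $\beta\ge0$, and $h$ is real analytic near the origin with $h(u)=\mathcal O(u^2)$. The choice $\beta=h=0$ gives the Vlasov-Poisson system (VP) for electrons, and $\beta=1$, $h=0$ gives its screened version. The choice $\beta=1$, $h(U)=e^U-1-U$ gives the system with massless electrons (VPME), a model for ions among thermalised electrons. For its derivation and its Cauchy theory, see the survey of M. Griffin-Pickering and M. Iacobelli \cite{GPI}.

The linear response of the equilibrium on the mode $k\in\bz^d\setminus\{0\}$ is described by
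\[
K_k(t):=\frac{|k|^2}{\beta+|k|^2}\,t\,\wh\mu(kt),\qquad \mathcal P_k(\omega):=1+\int_0^\infty e^{-\omega t}K_k(t)\,dt .
\]
We make the same hypotheses as in \cite{GI}:
\begin{itemize}
\item[(H1)] $|\partial_\eta^j\wh\mu(\eta)|\le Ce^{-\theta_0|\eta|}$ for some $C,\theta_0>0$ and all $|j|\le d$.
\item[(H2)] (Penrose condition) $|\mathcal P_k(\omega)|\ge\kappa_0>0$ for all $k\ne0$ and $\Re\omega\ge0$.
\item[(H3)] $\int_{\br^d}\mu\,dv=1$.
\end{itemize}
We denote by $\theta_*$ the supremum of those $\theta\in[0,\theta_0)$ for which no $\mathcal P_k$ vanishes in $\{\Re\omega\ge-\theta|k|\}$. This number is positive (see Section \ref{sec:resolvent}).

Integrating the Poisson equation gives the constraint
\begin{equation}\label{mean}
\int_{\bt^d}H(U)\,dx=0,\qquad H(u):=\beta u+h(u).
\end{equation}
As in \cite{GI}, only small potentials are considered. Since $H$ is analytic, there are three cases.
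\begin{itemize}
\item[(a)] $H$ is strictly monotone near $0$, as happens whenever $\beta>0$. Then \eqref{mean} determines the mean of $U$.
\item[(b)] $H\equiv0$. Then we normalise $U$ to have mean zero.
\item[(c)] $H$ vanishes to even order at $0$. Then \eqref{mean} forces $U=\rho=0$, and there is nothing to damp. To obtain a non-empty statement, we take $U$ of mean zero and impose the Poisson equation on the modes $k\neq0$, which are the ones estimated in \cite{GI}.
\end{itemize}

The decay of the field for the linearised (VP) system goes back to L. Landau \cite{Landau} and O. Penrose \cite{Penrose}. C. Mouhot and C. Villani \cite{MV} established it for the nonlinear system by a Newton scheme. J. Bedrossian, N. Masmoudi, and C. Mouhot \cite{BMM} reached every Gevrey index $\gamma>1/3$ by a bootstrap on energy estimates, which E. Grenier, T. Nguyen, and I. Rodnianski \cite{GNR} then shortened considerably. A. Gagnebin and M. Iacobelli \cite{GI} extended the argument of \cite{GNR} to the system \eqref{VP}. For (VP), A. Ionescu, B. Pausader, X. Wang, and K. Widmayer \cite{IPWW} later treated the endpoint $\gamma=1/3$. In a recent report on a formalisation of the theorem for small backgrounds, J. Bedrossian \cite{Lean} names the version of \cite{GNR} sketched in his notes \cite{Notes} as the simplest known proof. He also explains that completing it requires a well-posedness theory and a justification of the energy estimates in spaces of decreasing Gevrey radius.

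When the data are prescribed at $t=+\infty$, fixed point methods have been used since the work of E. Caglioti and C. Maffei \cite{CM} (see also \cite{HV}). D. Benedetto, E. Caglioti, A. Gagnebin, M. Iacobelli, and S. Rossi \cite{BCGIR} solved that problem for \eqref{VP} with Gevrey data. They use an iterative scheme, $L^2$ in time estimates modelled on \cite{Notes}, and a separate Gevrey theory for the nonlinear Poisson equation.

Our purpose is to prove the theorem of \cite{GI} on the Cauchy problem by a single application of the contraction principle.

\subsection{Notation}

The torus $\bt^d=\br^d/(2\pi\bz)^d$ carries the measure $dx$ of total mass one. We write
\[
\wh\rho_k=\int\rho\,e^{-ik\cdot x}\,dx,\qquad \wh f_{k,\eta}=\iint f\,e^{-ik\cdot x-i\eta\cdot v}\,dx\,dv,
\]
and we compute the $L^2$ norm $\|\cdot\|_2$ on the Fourier side. For $\xi=(k,\eta)$, let $\jb\xi=(1+|\xi|^2)^{1/2}$ and
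\[
A_z(\xi):=\jb\xi^p\,e^{z\jb\xi^\gamma},\qquad \|f\|_{z,p}^2:=\sum_{|j|\le d}\|A_z(v^jf)\|_2^2,
\]
where $A_z$ acts as a Fourier multiplier and $p$ will be clear from the context. For a fixed $\sigma\ge0$, the generator function of \cite{GNR,GI} is
\[
G[f](z):=\|f\|_{z,\sigma}^2=\sum_{|j|\le d}\sum_{k\in\bz^d}\int_{\br^d}e^{2z\jb{k,\eta}^\gamma}\jb{k,\eta}^{2\sigma}|\partial^j_\eta\wh f_{k,\eta}|^2\,d\eta .
\]
We also set $\wt E(t,x,v):=E(t,x+vt)$ and $D_t:=\nabla_v-t\nabla_x$. The constants implied by $\lesssim$ depend only on $\mu,\beta,h$ and on the parameters $d,\sigma,\gamma,\lambda_0,\lambda_1$ of the theorem.

\subsection{Main result}

\begin{thm}\label{main}
Let $\mu$ satisfy {\rm(H1)--(H3)}. Let $d\ge1$, $\sigma\ge0$, $\gamma\in(\frac13,1]$ and $0<\lambda_0<\lambda_1$, with $\lambda_0<\theta_*$ if $\gamma=1$. There is $\varepsilon_0>0$ such that, for every real $f^0$ of mean zero with
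\[
G[f^0](\lambda_1)\le\varepsilon\le\varepsilon_0,
\]
the system \eqref{VP} has a global classical solution, and
\begin{equation}\label{decay}
\|\rho(t)\|_{C^n}+\|E(t)\|_{C^n}\le C_n\sqrt\varepsilon\,e^{-\lambda_0\jb t^\gamma}\qquad\text{for all } n\in\bn.
\end{equation}
Moreover, there is a function $f_\infty(x,v)$ such that
\begin{equation}\label{scatter}
G\big[f(t,x+vt,v)-f_\infty(x,v)\big](z)\le C\varepsilon\,e^{-2(\lambda_0-z)\jb t^\gamma}\qquad\text{for all } z\in[0,\lambda_0],
\end{equation}
and $f(t)\rightharpoonup\int_{\bt^d}f_\infty\,dx$ weakly in $L^2(\bt^d\times\br^d)$ as $t\to+\infty$.

The solution is unique among classical solutions for which $\|U\|_{L^\infty}$ is small and $\|\jb v^df(t)\|_2+\|E(t)\|_{W^{1,\infty}}$ is locally bounded in time.
\end{thm}

This is \cite[Theorem 1.1]{GI}, where the ranges are $\lambda_0\le\lambda_1/4$ and $z\le\lambda_0/2$. Note that the estimates for one value of $\lambda_0$ imply those for all smaller values. The condition $\lambda_0<\theta_*$ in the analytic case is not printed in the statement of \cite{GI}. It is implicit in the proof there, whose resolvent estimate is for radii at most $\theta_1/2$, with a constant $\theta_1\le\theta_*$. Without such a condition \eqref{scatter} is false, as we show in Remark \ref{rem:sharp}.

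The proof goes as follows. Given a potential, we solve the \emph{linear} transport equation that it generates, insert the result in the Volterra equation for the potential, and obtain a new potential. Two observations make this map a contraction on the whole half-line $t\ge0$.
\begin{itemize}
\item We measure the field, instead of the density, at the regularity of the distribution function, and we take the supremum in time \emph{before} the $\ell^2$ sum over the modes. In this norm the transport estimate and the Volterra estimate lose no derivative, in any dimension. It is also an algebra norm, so $h(U)$ is just one more quadratic term.
\item For the field, the echo kernel reduces to the factor $t-s$, which obeys the pointwise bound of Lemma \ref{lem:echo}. This bound replaces the estimates of integrated echo kernels, region by region, in \cite[Section 6]{BMM} and \cite[Section 4]{GNR}. The latter is quoted in \cite{GI}.
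\end{itemize}
Since the fixed point is the solution, existence comes with the estimates, and there is no continuity argument in time or in the radius.

Several ingredients are borrowed. The Volterra equation, the decreasing radius, and the idea that the delay between two echoes pays for their size come from \cite{MV,BMM,GNR}. The commutator estimate is the standard one for transport in Gevrey classes \cite{LO,BMM,GNR}, and the power series bound on $h(U)$ follows \cite{GI}. The order of the norms is that of J.-Y. Chemin and N. Lerner \cite{CL}. Contracting in a weaker norm on a ball of a stronger one is a device of T. Kato \cite{Kato}. All the estimates we need are proved below from textbook facts.

Section \ref{sec:tech} contains the product and commutator estimates. In Section \ref{sec:lin} we derive the equation for the potential and invert its linear part. In Section \ref{sec:nonlin} we bound the nonlinear terms and prove Theorem \ref{main}.

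\section{Technical Lemmas}\label{sec:tech}

After decreasing $\lambda_1$ slightly, we may increase $\sigma$ at the cost of a constant factor in $\varepsilon$. From now on we therefore assume
\[
\sigma\ge d+4,\qquad p\in\{\sigma,\sigma+1\},\qquad z\in[0,\lambda_1].
\]
We use the radius
\[
\lambda(t):=\lambda_0+a(1+t)^{-\delta},\qquad \delta:=\gamma-\tfrac13,
\]
where $a>0$ is so small that $\lambda(0)<\lambda_1$, and $\lambda(0)<\theta_*$ if $\gamma=1$. The norms for distribution functions and for potentials are
\[
\tn g_p:=\sup_{t\ge0}\|g(t)\|_{\lambda(t),p},\qquad
[U]_p:=\Big\|\sup_{t\ge0}w_k(t)|\wh U_k(t)|\Big\|_{\ell^2_k},\qquad w_k(t):=(1+t)^3\jb k A_{\lambda(t)}(k,kt).
\]
Let $X_p$ be the Banach space of real functions $U(t,x)$ with continuous Fourier coefficients and $[U]_p<\infty$. Let $X_p^0$ be the subspace where $\wh U_0\equiv0$. For $E=-\nabla U$ we have
\begin{equation}\label{field}
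\|U(t)\|_{L^\infty}+\big\|A_{\lambda(t)}(k,kt)\wh E_k(t)\big\|_{\ell^2_k}\lesssim(1+t)^{-3}[U]_p .
\end{equation}
Since $\jb k^{-d}\in\ell^2(\bz^d)$, the inequalities of Young and Cauchy-Schwarz give
\begin{equation}\label{young}
\Big\|\sum_\ell\min\{\jb\ell,\jb{k-\ell}\}^{-d}\,|b_\ell|\,|c_{k-\ell}|\Big\|_{\ell^2_k}\lesssim\|b\|_{\ell^2}\|c\|_{\ell^2}.
\end{equation}

\begin{lem}\label{lem:weight}
For $\xi,\zeta\in\br^{2d}$ and $m=\min\{\jb\xi,\jb\zeta\}$, we have
\begin{align}
A_z(\xi+\zeta)&\lesssim m^{-p}A_z(\xi)A_z(\zeta),\label{w1}\\
\jb\xi\,|A_z(\xi+\zeta)-A_z(\xi)|&\lesssim m^{1-p}\jb\xi^{\gamma/2}\jb{\xi+\zeta}^{\gamma/2}A_z(\xi)A_z(\zeta).\label{w2}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from $\jb{\xi+\zeta}^\gamma\le\jb\xi^\gamma+\jb\zeta^\gamma$ and $\jb{\xi+\zeta}\le2\jb\xi\jb\zeta/m$. Its right-hand side also dominates $A_z(\xi)$, and this gives \eqref{w2} when $\jb\xi\le2m$. Otherwise $m=\jb\zeta<\jb\xi/2$. On the segment from $\xi$ to $\xi+\zeta$ the bracket is then comparable to $\jb\xi$, so $|\nabla\log A_z|\lesssim\jb\xi^{\gamma-1}$ there. We conclude with $|e^b-e^c|\le|b-c|\max\{e^b,e^c\}$.
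\end{proof}

\begin{lem}\label{lem:prod}
Fix $t\ge0$ and a real field $E$, and let $N=\|A_z(k,kt)\wh E_k(t)\|_{\ell^2_k}$. Then
\begin{align}
\big\|\sup_\eta A_z(k,\eta)|\wh u_{k,\eta}|\big\|_{\ell^2_k}&\lesssim\|u\|_{z,p},\label{sob}\\
\|A_z(\wt Eu)\|_2&\lesssim N\|A_zu\|_2,\label{prod}
\end{align}
and, if $\wh u$ has compact support,
\begin{equation}\label{comm}
\big|\Re\big(A_z(\wt E\cdot D_tu),A_zu\big)_{L^2}\big|\lesssim(1+t)N\,\|\jb\nabla^{\gamma/2}A_zu\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{sob} is the embedding $H^d\subset L^\infty$ on unit balls in $\eta$, on which $A_z$ varies by a bounded factor.

The Fourier transform of $\wt Eu$ is $\sum_\ell\wh E_\ell\,\wh u_\xi$, where $\xi=(k-\ell,\eta-\ell t)$. We apply \eqref{w1} with $\zeta=(\ell,\ell t)$, take the $L^2$ norm in $\eta$, and use \eqref{young}. This proves \eqref{prod}.

The vector field $\wt E\cdot D_t$ is real and divergence free, so $\Re(\wt E\cdot D_tA_zu,A_zu)_{L^2}=0$. Hence only the commutator $[A_z,\wt E\cdot D_t]u$ contributes to \eqref{comm}. Its Fourier transform is
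\[
\sum_\ell i(\eta-kt)\cdot\wh E_\ell\,\big(A_z(\xi+\zeta)-A_z(\xi)\big)\,\wh u_\xi,\qquad\text{with } |\eta-kt|\le(1+t)\jb\xi .
\]
We divide it by $\jb{k,\eta}^{\gamma/2}$, argue as for \eqref{prod} with \eqref{w2} in place of \eqref{w1}, and use the Cauchy-Schwarz inequality.
\end{proof}

Our unknown will be the part $V$ of the potential with mean zero. The next lemma recovers the full potential from it.

\begin{lem}\label{lem:h}
To each small $V\in X_p^0$ one can associate $U[V]=V+c(t)\in X_p$, satisfying \eqref{mean} in case {\rm(a)} and $c=0$ in cases {\rm(b)} and {\rm(c)}, so that $[U[V]]_p\lesssim[V]_p$ and
\begin{equation}\label{hlip}
\big[h(U[V])-h(U[V'])\big]_p\lesssim\big([V]_p+[V']_p\big)[V-V']_p .
\end{equation}
\end{lem}

\begin{proof}
In case (a), the function $c\mapsto\int H(V(t)+c)\,dx$ is strictly monotone near $0$ and has a zero $c(t)$ with $|c(t)|\le\|V(t)\|_{L^\infty}$. If $c'(t)$ corresponds to $V'$, monotonicity forces $V+c-V'-c'$ to vanish at some $x$. Thus $|c(t)-c'(t)|\le\|V(t)-V'(t)\|_{L^\infty}$. The same comparison at two different times shows that $c$ is continuous. By \eqref{field} we get $[U[V]-U[V']]_p\lesssim[V-V']_p$ in all cases, and $U[0]=0$.

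By \eqref{w1} and $\jb k\le2\jb\ell\jb{k-\ell}$, we have $w_k\lesssim\min\{\jb\ell,\jb{k-\ell}\}^{-p}w_\ell w_{k-\ell}$. So \eqref{young} gives $[UU']_p\lesssim[U]_p[U']_p$. We obtain \eqref{hlip} by summing the power series of $h$, which starts at order two.
\end{proof}

\section{Linear Landau damping}\label{sec:lin}

\subsection{Equation for the potential}

Let $V\in X^0_{\sigma+1}$ and $E=-\nabla V$. For $g(t,x,v)=f(t,x+vt,v)$, the Vlasov equation with this prescribed field reads
\begin{equation}\label{eqg}
\partial_tg+\wt E\cdot D_tg=-\wt E\cdot\nabla\mu,\qquad g(0)=f^0 .
\end{equation}
The coefficients of $\wt E\cdot D_t$ and all their derivatives in $(x,v)$ are continuous, and bounded on bounded time intervals. The method of characteristics therefore gives a global solution $g=g[V]$. All its derivatives in $(x,v)$ belong to $\jb v^{-d}L^2\subset L^1$, locally uniformly in time.

\begin{lem}\label{lem:volterra}
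Define functions of mean zero by the following formulas for $k\neq0$, where $*$ is convolution on $[0,t]$:
\begin{gather*}
\wh{(LV)}_k=\wh V_k+K_k*\wh V_k,\qquad \wh S_k(t)=\frac{\wh{f^0}_{k,kt}}{\beta+|k|^2},\qquad \wh{J(V)}_k=\frac{\wh{h(U[V])}_k}{\beta+|k|^2},\\
\wh{Q(V,g)}_k(t)=\sum_{\ell\ne0}\frac{k\cdot\ell}{\beta+|k|^2}\int_0^t(t-s)\,\wh V_\ell(s)\,\wh g_{k-\ell,kt-\ell s}(s)\,ds .
\end{gather*}
If $V\in X^0_{\sigma+1}$ is small and
\begin{equation}\label{fixed}
LV=S-J(V)-Q(V,g[V]),
\end{equation}
then $f(t,x,v)=g[V](t,x-vt,v)$ and $U[V]$ solve \eqref{VP}.
\end{lem}

\begin{proof}
In Fourier variables, \eqref{eqg} is
\begin{equation}\label{eqghat}
\partial_t\wh g_{k,\eta}=-(\eta-kt)\cdot\Big(k\,\wh V_k\,\wh\mu(\eta-kt)+\sum_{\ell\neq0}\ell\,\wh V_\ell\,\wh g_{k-\ell,\eta-\ell t}\Big).
\end{equation}
We integrate in time and use $\wh\rho_k(t)=\wh g_{k,kt}(t)$. This gives $\wh\rho_0=0$ and
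\[
\frac{\wh\rho_k}{\beta+|k|^2}=\wh S_k-K_k*\wh V_k-\wh{Q(V,g)}_k\qquad(k\ne0).
\]
Hence \eqref{fixed} is the Poisson equation on the modes $k\ne0$. The zero mode is taken care of by the definition of $U[V]$.
\end{proof}

\subsection{Resolvent estimates}\label{sec:resolvent}

For $\Re\omega\ge0$ and $0<\theta<\theta_0$, hypothesis (H1) gives
\[
|\mathcal P_k(\omega-\theta|k|)-\mathcal P_k(\omega)|\le C\int_0^\infty t\,(e^{\theta|k|t}-1)\,e^{-\theta_0|k|t}\,dt\le C\big((\theta_0-\theta)^{-2}-\theta_0^{-2}\big).
\]
This is less than $\kappa_0$ for small $\theta$, so $\theta_*>0$ by (H2).

The solution of the linearised problem is $V=L^{-1}S$, and the next statement expresses its damping.

\begin{prop}\label{prop:lin}
The operator $L$ has a bounded inverse on $X_p^0$, and $[S]_p\lesssim\sqrt\varepsilon$.
\end{prop}

\begin{proof}
Fix $\theta\in(0,\theta_*)$, with $\theta>\lambda(0)$ if $\gamma=1$. In $\{\Re\omega\ge-\theta|k|\}$ the function $\mathcal P_k$ has no zero, tends to $1$ at infinity, and satisfies $|\mathcal P_k-1|\lesssim|k|^{-2}$. So $1/\mathcal P_k$ is bounded there, uniformly in $k$.

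By the Paley-Wiener theorem \cite[Theorem 19.2]{Rudin}, the Laplace transform is, up to a constant, an isometry from $L^2(\br_+)$ onto the Hardy space $H^2$ of the right half-plane. Multiplication by a bounded holomorphic function is bounded on $H^2$. After a shift by $\theta|k|$, it follows that $(\mathcal P_k-1)/\mathcal P_k$ is the Laplace transform of a function $r_k$ with
\[
\|e^{\theta|k|t}r_k\|_{L^2(\br_+)}\lesssim\|e^{\theta|k|t}K_k\|_{L^2(\br_+)}\lesssim1 .
\]
Since $r_k+K_k*r_k=K_k$, the inverse of $L$ is $\wh V_k\mapsto\wh V_k-r_k*\wh V_k$. It preserves real functions because $K_{-k}=\overline{K_k}$. By \eqref{w1} and the monotonicity of $\lambda$, for some $\theta'<\theta$ and all $\tau\in[0,t]$,
\[
\frac{w_k(t)}{w_k(t-\tau)}\lesssim(1+\tau)^3A_{\lambda(0)}(0,k\tau)\lesssim e^{\theta'|k|\tau}.
\]
By the Cauchy-Schwarz inequality $\int_0^\infty e^{\theta'|k|\tau}|r_k(\tau)|\,d\tau\lesssim1$, so $L^{-1}$ is bounded.

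Finally, for $k\ne0$ we have $1+t\lesssim\jb{k,kt}$, and so $w_k(t)\lesssim e^{\lambda_1\jb{k,kt}^\gamma}$. The bound on $S$ follows from \eqref{sob}.
\end{proof}

\section{Nonlinear Landau damping}\label{sec:nonlin}

\subsection{Bound on the distribution function}

\begin{prop}\label{prop:transport}
Let $E=-\nabla V$ with $[V]_p$ small enough. Then the solution of $\partial_tu+\wt E\cdot D_tu=F$ satisfies
\[
\tn u_p\lesssim\|u(0)\|_{\lambda(0),p}+\int_0^\infty\|F(t)\|_{\lambda(t),p}\,dt .
\]
\end{prop}

\begin{proof}
Let $\Pi_n$ be the Fourier projection on $\{|\xi|\le n\}$. Let $u_n$ solve the linear ordinary differential equation $\partial_tu_n+\Pi_n(\wt E\cdot D_tu_n)=\Pi_nF$ in $\Pi_nL^2$, with $u_n(0)=\Pi_nu(0)$. Write $A=A_{\lambda(t)}$. By \eqref{comm} and \eqref{field},
\[
\frac12\frac d{dt}\|Au_n\|_2^2\le\Big(\lambda'(t)+\frac{C[V]_p}{(1+t)^2}\Big)\|\jb\nabla^{\gamma/2}Au_n\|_2^2+\|AF\|_2\|Au_n\|_2 .
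\]
Since $\lambda'(t)\le-a\delta(1+t)^{-2}$, the first term is nonpositive when $[V]_p$ is small. Therefore
\begin{equation}\label{unweighted}
\|A_{\lambda(t)}u_n(t)\|_2\le\|A_{\lambda(0)}u(0)\|_2+\int_0^t\|A_{\lambda(s)}F(s)\|_2\,ds .
\end{equation}
In particular $\wt E\cdot D_tu_n$ is bounded in $H^1$ on bounded time intervals, so $u_n$ solves the original equation up to an error that tends to zero in $L^1_{\rm loc}L^2$. The flow preserves the $L^2$ norm, hence $u_n(t)\to u(t)$ in $L^2$. By Fatou's lemma, \eqref{unweighted} holds for $u$.

The function $v^ju$ solves the same equation with source $v^jF+\sum_ij_i\wt E_i\,v^{j-e_i}u$. By \eqref{prod} and \eqref{field}, the new terms contribute at most $C[V]_p\sup_t\|A_{\lambda(t)}(v^{j-e_i}u)\|_2$ to \eqref{unweighted}. We conclude by induction on $|j|\le d$.
\end{proof}

\subsection{Bound on the echo term}

The next lemma is the only place where the threshold $1/3$ matters.

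\begin{lem}\label{lem:echo}
Let $k,\ell\in\bz^d\setminus\{0\}$, $0\le s\le t$, and $m=\min\{\jb{\ell,\ell s},\jb{k-\ell,kt-\ell s}\}$. Then
\[
(t-s)\,(1+t)^3A_{\lambda(t)}(k,kt)\lesssim|\ell|\,m\,(1+s)^3A_{\lambda(s)}(k,kt).
\]
\end{lem}

\begin{proof}
Set $\tau=t-s$, $q=\frac{1+t}{1+s}$ and $y=(\lambda(s)-\lambda(t))\jb{k,kt}^\gamma$. We have to show that $\tau q^3\lesssim|\ell|me^y$. Since $\lambda(s)-\lambda(t)=a(1+t)^{-\delta}(q^\delta-1)\ge a\delta(1+t)^{-\delta}\log q$ and $\gamma-\delta=\frac13$, we have
\begin{equation}\label{gain}
y\gtrsim|k|^{1/3}(1+t)^{1/3}\log q .
\end{equation}
Thus $y\ge6\log q$ for large $t$, while $q$ is bounded for bounded $t$. So $q^3\lesssim e^{y/2}$, and it remains to prove $\tau\lesssim|\ell|me^{y/2}$. We may assume $\tau>m$. We claim that then
\begin{equation}\label{delay}
|\ell|\le|k|+m\qquad\text{and}\qquad t\le|\ell|\tau+m .
\end{equation}
This is clear if $m=\jb{\ell,\ell s}$. Otherwise $m=\jb{k-\ell,(k-\ell)t+\ell\tau}$, where $|k-\ell|\ge1$ because $\tau>m$, and \eqref{delay} follows from the triangle inequality.

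From \eqref{delay} we get $|\ell|\le2|k|m$ and $1+t\le3|\ell|\tau$. Using \eqref{gain} and $\log q\ge\tau/(1+t)$, we conclude that
\[
e^{y/2}\gtrsim y^3\gtrsim\frac{|k|\tau^3}{(1+t)^2}\gtrsim\frac{|k|\tau}{|\ell|^2}\gtrsim\frac{\tau}{|\ell|m}.\qedhere
\]
\end{proof}

The factor $|\ell|$ lost in the lemma is recovered by the integration in time, because
\begin{equation}\label{line}
\int_\br\frac{|\ell|\,ds}{\jb{\eta-\ell s}^2}\le\pi\qquad\text{for all }\eta\in\br^d .
\end{equation}

\begin{prop}\label{prop:Q}
For $V\in X_p^0$, we have $[Q(V,g)]_p\lesssim[V]_p\,\tn g_p$.
\end{prop}

\begin{proof}
Let $V^*_\ell=\sup_sw_\ell(s)|\wh V_\ell(s)|$ and $g_k^*(s)=\sup_\eta A_{\lambda(s)}(k,\eta)|\wh g_{k,\eta}(s)|$. Then $\|V^*\|_{\ell^2}=[V]_p$, and $\|g^*(s)\|_{\ell^2}\lesssim\tn g_p$ by \eqref{sob}. We have $\jb k|k\cdot\ell|/(\beta+|k|^2)\lesssim\jb\ell$. Lemma \ref{lem:echo}, followed by \eqref{w1} with $z=\lambda(s)$, gives
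\[
w_k(t)\,|\wh{Q(V,g)}_k(t)|\lesssim\sum_{\ell\ne0}V_\ell^*\int_0^t|\ell|\,m^{1-p}g^*_{k-\ell}(s)\,ds .
\]
As $p-1\ge d+3$, we have $m^{1-p}\le\jb\ell^{-d-1}\jb{\ell s}^{-2}+\jb{k-\ell}^{-d-1}\jb{kt-\ell s}^{-2}$. Hence, by \eqref{line},
\[
\sup_tw_k(t)\,|\wh{Q(V,g)}_k(t)|\lesssim\sum_{\ell\ne0}\frac{V^*_\ell}{\jb\ell^{d+1}}\int_0^\infty g^*_{k-\ell}(s)\,\frac{|\ell|\,ds}{\jb{\ell s}^2}+\tn g_p\sum_{\ell\neq0}\frac{V_\ell^*}{\jb{k-\ell}^{d+1}} .
\]
We now take the $\ell^2$ norm in $k$. For the first term we use Minkowski's inequality and \eqref{line}, and for the second one Young's inequality.
\end{proof}

\subsection{The fixed point}

Let $B=\{V\in X^0_{\sigma+1}:[V]_{\sigma+1}\le R\}$, where $R\ge\sqrt\varepsilon$ is small. By Fatou's lemma, $B$ is complete for the distance $[V-V']_\sigma$. We define
\[
\Phi(V):=L^{-1}\big(S-J(V)-Q(V,g[V])\big).
\]
This function is real, has mean zero, and has continuous Fourier coefficients.

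Let $V,V'\in B$, $g=g[V]$ and $g'=g[V']$. By (H1) we have $\|\nabla\mu\|_{\lambda(0),\sigma+1}<\infty$; when $\gamma=1$, recall that $\lambda(0)<\theta_*\le\theta_0$. We apply Proposition \ref{prop:transport} to \eqref{eqg}, bounding the source by \eqref{prod} and \eqref{field}. This gives
\begin{equation}\label{gbound}
\tn g_{\sigma+1}\lesssim\sqrt\varepsilon+R\lesssim R,\qquad\text{and hence}\qquad\|\nabla\mu+D_tg(t)\|_{\lambda(t),\sigma}\lesssim1+t .
\end{equation}
The same bounds hold for $g'$. The difference $u=g-g'$ vanishes at $t=0$ and solves
\[
\partial_tu+\wt E\cdot D_tu=-(\wt E-\wt E')\cdot(\nabla\mu+D_tg').
\]
Proposition \ref{prop:transport}, now with $p=\sigma$, gives
\[
\tn{g-g'}_\sigma\lesssim[V-V']_\sigma\int_0^\infty(1+t)^{-2}\,dt\lesssim[V-V']_\sigma .
\]
We write $Q(V,g)-Q(V',g')=Q(V-V',g)+Q(V',g-g')$. By \eqref{hlip} and Propositions \ref{prop:lin} and \ref{prop:Q}, there is $C_*\ge1$, independent of $R$ and $\varepsilon$, such that
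\[
[\Phi(V)]_{\sigma+1}\le C_*(\sqrt\varepsilon+R^2),\qquad[\Phi(V)-\Phi(V')]_\sigma\le C_*R\,[V-V']_\sigma .
\]
Choose $R=2C_*\sqrt\varepsilon$. For $\varepsilon_0$ small, $\Phi$ is a contraction of $B$ into itself. Its fixed point satisfies \eqref{fixed}, so by Lemma \ref{lem:volterra} it gives a global solution of \eqref{VP} with
\begin{equation}\label{final}
[V]_{\sigma+1}+\tn g_{\sigma+1}\lesssim\sqrt\varepsilon .
\end{equation}

\subsection{Asymptotic behaviour and uniqueness}

\begin{proof}[End of the proof of Theorem \ref{main}]
\emph{Decay.} The functions $\rho$ and $E$ have mean zero, and $\wh\rho_k(t)=\wh g_{k,kt}(t)$. By \eqref{final} and \eqref{sob},
\[
|\wh\rho_k(t)|+|\wh E_k(t)|\lesssim\sqrt\varepsilon\,e^{-\lambda_0\jb{k,kt}^\gamma}.
\]
For $k\ne0$ we have $\jb{k,kt}^\gamma\ge|k|^\gamma\jb t^\gamma\ge|k|^\gamma+\jb t^\gamma-1$, and \eqref{decay} follows by summation.

\emph{Scattering.} For $z\le\lambda_0$ and $k\neq0$ we have $A_z(k,kt)\le e^{-(\lambda_0-z)\jb t^\gamma}A_{\lambda(t)}(k,kt)$. Since $\partial_tg=-\wt E\cdot(\nabla\mu+D_tg)$, the bounds \eqref{prod}, \eqref{field} and \eqref{gbound} give
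\[
\|\partial_tg(t)\|_{z,\sigma}\lesssim\sqrt\varepsilon\,(1+t)^{-2}e^{-(\lambda_0-z)\jb t^\gamma}.
\]
So $f_\infty=\lim_{t\to\infty}g(t)$ exists, and integration over $[t,\infty)$ gives \eqref{scatter}. In particular $f(t)-f_\infty(x-vt,v)\to0$ in $L^2$. The function $f_\infty(x-vt,v)$ has constant $L^2$ norm, and its Fourier transform $(\wh{f_\infty})_{k,\eta+kt}$ tends weakly to zero in $L^2_\eta$ for each $k\ne0$. This proves the weak convergence.

\emph{Uniqueness.} Let $(f',U')$ be another solution in the stated class, with the same datum. By smallness, $U$ and $U'$ take values in an interval where $|h'|\le\frac12$ and where, in case (a), $H$ is monotone. Let $W=U-U'$, with mean $\overline W$, and write $H(U)-H(U')=bW$ with $b=\int_0^1H'(U'+sW)\,ds\ge-\frac12$. Testing the Poisson equations against $W$ gives
\[
\|\nabla W\|_2^2+\int bW^2\,dx=\int(\rho-\rho')(W-\overline W)\,dx .
\]
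We have $\int bW^2\ge-\frac12\|W-\overline W\|_2^2$. This is clear if $b\ge0$ or $\overline W=0$. In the remaining case, $b\le0$ and $\int bW=0$ by \eqref{mean}, and it follows from $\int bW^2=\int b(W-\overline W)^2-\overline W^2\int b$. Poincar\'e's inequality now yields
\[
\|E-E'\|_2\lesssim\|\rho-\rho'\|_2\lesssim\|\jb v^d(f-f')\|_2 .
\]
The difference $f-f'$ is transported by the field $E'$, with source $-(E-E')\cdot\nabla_v(\mu+f)$. By \eqref{final}, $\jb v^d\nabla_v(\mu+f)$ is bounded in $L^\infty_xL^2_v$ on bounded time intervals. Gr\"onwall's lemma for $\|\jb v^d(f-f')\|_2$ gives $f=f'$.
\end{proof}

We close with two remarks on the range of the parameters. Neither is used above.

\begin{rem}[The analytic rate is limited by $\theta_*$]\label{rem:sharp}
Take $d=\gamma=1$, $\beta=h=0$, and $\mu(v)=\frac2\pi(1+v^2)^{-2}$. Then $\wh\mu(\eta)=(1+|\eta|)e^{-|\eta|}$, and
\[
\mathcal P_k(\omega)=\nu^{-3}(\nu^3+\nu+2|k|),\qquad\nu=\omega+|k|.
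\]
The cubic has one real root $-\nu_k\in[-|k|,0)$, and its other two roots have real part $\nu_k/2$. The zeros of $\mathcal P_1$ are $-2$ and $\omega_\pm=(-1\pm i\sqrt7)/2$. So (H1)--(H3) hold with $\theta_0=\frac34$, and $\theta_*=\frac12$.

Let $f^0$ be a fixed multiple of $\sqrt\varepsilon\,\varphi(v)\cos x$, where $\wh\varphi\ge0$ is an even smooth bump supported close to $0$. Such data are admissible for every $\lambda_1$. By \eqref{final}, used with a small radius, the nonlinear terms are $\mathcal O(\varepsilon)$. Hence $(\wh V,\wh g)/\sqrt\varepsilon$ converges pointwise, as $\varepsilon\to0$, to the solution of the linearised problem. For the latter, partial fractions give $\wh V_1(t)=\Re(ce^{\omega_+t})+\mathcal O(e^{-2t})$ with $c\ne0$. We integrate the linear part of \eqref{eqghat} between consecutive large zeros $t_n<t_{n+1}$ of the main term, and find
\[
|\wh g_{1,t_n}(t_{n+1})-\wh g_{1,t_n}(t_n)|\gtrsim e^{-t_n/2}.
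\]
In view of \eqref{sob}, the estimate \eqref{scatter}, with $z=0$ and $C$ independent of $\varepsilon$, fails for every $\lambda_0>\theta_*$, however large $\lambda_1$ is.
\end{rem}

\begin{rem}[The endpoint $\gamma=1/3$]
The proof also gives Theorem \ref{main} for $\gamma=\frac13$, if we correct the weight in the manner of \cite{IPWW}. Take $\delta=\frac16$, $\lambda_0+2a<\lambda_1$ and $\sigma\ge d+5$, and multiply $A_{\lambda(t)}(\xi)$ by $e^{\psi(t,\jb\xi)}$, where
\[
\psi(t,r)=a\min\{r^{1/3},\,r^{2/3}(1+t)^{-1/2}\}.
\]
This function is nonincreasing in $t$, and increasing and concave in $r$, with $\partial_r\psi\lesssim r^{-2/3}$. All the proofs are therefore unchanged, except that of Lemma \ref{lem:echo}. Since $\sigma\ge d+5$, it suffices to prove that lemma with $m^2$ in place of $m$.

With $r=\jb{k,kt}$, the bound \eqref{gain} becomes $y\gtrsim(1+t)^{1/6}\log q+\psi(s,r)-\psi(t,r)$. The first term gives $q^3\lesssim e^{y/2}$, and also $\tau\lesssim e^{y/2}$ if $\tau\ge1+s$. So we may assume $2m<\tau<1+s$. Then $m=\jb{k-\ell,(k-\ell)s+k\tau}$ with $k\neq\ell$, whence
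\[
|k|\le2|\ell|m,\qquad 1+t\lesssim|k|\tau\le m(1+t).
\]
If $1+t\le16|k|^2$, this gives $\tau\lesssim|k|m\lesssim|\ell|m^2$. Otherwise $r^{2/3}\le1+s$, and so
\[
y\gtrsim\psi(s,r)-\psi(t,r)\gtrsim|k|^{2/3}\tau(1+t)^{-5/6}\gtrsim(\tau/|k|)^{1/6}.
\]
Hence $\tau\lesssim|k|y^6\lesssim|\ell|me^{y/2}$, as required.
\end{rem}

\end{document}
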